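\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Hyperbolic outer billiards: ergodicity and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Genin constructed a family of outer billiards with an invariant square, depending on a parameter $0<a<1/4$, and proved hyperbolicity for $a<(3-\sqrt5)/8$. We prove that, off four periodic octagons, these billiards are hyperbolic and Bernoulli for all $a\le 1/8$. The bound cannot be raised. Both properties fail for every $a$ slightly larger than $1/8$, and also for every $a$ close to $1/4$.
\end{abstract}
\maketitle

\section{Introduction}

Outer billiards were made popular by Moser \cite{Mo}, and much of their theory runs parallel to that of ordinary billiards \cite{Ta}. The first counterpart of the chaotic billiards of Bunimovich \cite{Bu} was found by Genin \cite{Ge}. His table is the envelope of the lines cutting area $2a$ from the unit square, where $0<a<1/4$. The region between the table and the square is invariant. Let $D_h$ be what remains of it after removing the periodic orbits that reflect only in corners of the table. Genin proved that the Lyapunov exponents are non-zero almost everywhere in $D_h$ when $a<(3-\sqrt5)/8\approx0.095$, and he expected these billiards to be ergodic. We know of no later work on either the range of parameters or ergodicity.

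We prove the following.
\begin{itemize}
\item For $0<a\le1/8$ the map on $D_h$ has non-zero Lyapunov exponents almost everywhere (Theorem \ref{hyp}). It is ergodic, and in fact Bernoulli (Theorem \ref{erg}).
\item There are $a_1>1/8$ and $a_2<1/4$ such that $D_h$ contains elliptic islands for every $a\in(1/8,a_1)\cup(a_2,1/4)$ (Theorem \ref{ell}).
\end{itemize}
So Genin's expectation is correct throughout his range and beyond it, but not for the whole family. The largest interval of parameters starting at $0$ on which either hyperbolicity or ergodicity holds is exactly $(0,1/8]$.

As in \cite{Ge}, hyperbolicity comes from the cone method of Wojtkowski \cite{Wo}. Past Genin's bound there are segments of parabolic orbits, and new cones are needed near them. For ergodicity we use Sinai's method \cite{Si}, with the tail bound of Liverani and Wojtkowski \cite{LW}; see also \cite{DM}. Our non-contraction estimate degenerates at the sides of the square, so we carry out the argument instead of quoting a local ergodic theorem.

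We first describe the map and classify the pieces of orbit between reflections in the arcs. We then define the cone field and prove hyperbolicity and ergodicity. The islands are constructed in Section \ref{islands}.

\section{Outer billiards}

\begin{definition}
Let $B$ be a compact strictly convex plane domain, possibly with corners. For $p\notin B$, let $p_t$ be the point of contact of the supporting ray from $p$ that has $B$ on its left. The \emph{outer billiard map} is $T(p)=2p_t-p$.
\end{definition}

The map $T$ is an area preserving homeomorphism of the complement of $B$ \cite{Ta}. We say that $p$ reflects in $p_t$.

\section{Table construction}

We dilate Genin's square to $P=(-1,1)^2$ and put $b=4a$, $c=1-b$. The table is
$$B=\{(x,y)\in P:\ (1-|x|)(1-|y|)\ge b\}.$$
It is bounded by four arcs of hyperbolas, with corners at $(\pm c,0)$ and $(0,\pm c)$. The region $D=P\setminus B$ is invariant. Let $D_h$ be the set of points of $D$ whose orbit reflects at least once in a point that is not a corner.

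In the coordinates $X=1+x$, $Y=1-y$ the upper left arc consists of the points $(\xi,\eta)$ with $\xi\eta=b$ and $b\le\xi\le1$. A reflection along the tangent at such a point has the form
$$p=(\xi(1+r),\eta(1-r))\ \longmapsto\ T(p)=(\xi(1-r),\eta(1+r)),\qquad 0<r<1.$$
We call it, or any rotated copy of it, a \emph{hit}. It is \emph{extreme} if $\xi=b$ or $\xi=1$. The slope of the tangent is $\sigma=\eta/\xi\in[b,1/b]$.

To factor out the rotations of the square we use the coordinates $d=1-y$, $u=1-x$ and the \emph{lane}
$$\mathcal L=\{0<d<1,\ bd<u<2-bd\}\setminus B .$$
Let $W$ be the set of the points $p$ above. Its section at level $d$ is $[d/b,\,2c+bd]$ if $d<b$, and $(2-b/d,\,2c+bd]$ if $d\ge b$. Hence $\mathcal L$ is the disjoint union of $W$ and
$$K=\{bd<u<d/b,\ du<b\},\qquad \Delta=\{d>0,\ 2c+bd<u<2-bd\}.$$
Define $G:\mathcal L\to\mathcal L$ by
\begin{align*}
(\eta(1-r),\,2-\xi(1+r))&\mapsto(\xi(1-r),\,\eta(1+r))&&\text{on $W$ (a \emph{hit})},\\
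(d,u)&\mapsto(d,\,u-2c)&&\text{on $\Delta$ (a \emph{shift})},\\
(d,u)&\mapsto(u,\,2-d)&&\text{on $K$ (a \emph{miss})}.
\end{align*}

\begin{lemma}
The map $G$ is a bijection, and $\iota(d,u)=(d,2-u)$ conjugates it to $G^{-1}$. The orbits of $G$, with the misses deleted, are the orbits of $T$ in $D$ modulo rotations of the square.
\end{lemma}
\begin{proof}
The map $\iota G$ is an involution of each of $W$, $\Delta$, $K$. The points of $\Delta$ are those that reflect in the corner $(-c,0)$ without making a hit. So $W\cup\Delta$ is a fundamental domain for the rotations of $D$, and on it $G$ is $T$ followed by a rotation. A miss is itself a rotation, and $G(K)\cap K=\emptyset$.
\end{proof}

Time reversal exchanges $\xi$ and $\eta$ in every hit. We write a tangent vector as $w=(w_1,w_2)$, where $w_1$ is the increment of $d$ and $w_2$ is the increment of $-u$. The differential of a shift is the identity. Those of a hit and a miss are
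\begin{equation}\label{matrix}
\frac1r\begin{pmatrix}1/\sigma&1-r\\1+r&\sigma\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
At an extreme hit $T$ is not differentiable, and $dT$ will mean the one-sided differential given by \eqref{matrix}.

\section{Links}

In Sections 4--7 we assume $a\le1/8$, that is, $b\le1/2\le c$. The letters $C,\kappa>0$ and $\Lambda>1$ denote constants, which may change from line to line.

\begin{lemma}
The set $D\setminus D_h$ consists of four disjoint compact octagons. An orbit in $D_h$ makes infinitely many hits in each time direction, with at most three misses between successive hits.
\end{lemma}
\begin{proof}
The sets $\Delta$ and $G(K)$ lie in $u>1$, while $K$ and $G(\Delta)$ lie in $u<1$. So two shifts never follow each other, and successive misses with no hit between them are separated by exactly one shift. If the first is at $(\alpha,\beta)$, the second is at $(\beta,2b-\alpha)$. This is a quarter turn about $(b,b)$. After four such misses the orbit is at $(\alpha,\beta+2c)\in\Delta$, so it closes up without any hit. This proves the second statement.

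An extreme hit acts as a miss followed by a shift, or a shift followed by a miss, with the miss on a side of $K$. So an orbit outside $D_h$ gives a sequence of points of the sector $b\alpha\le\beta\le\alpha/b$ related by the same quarter turn. They lie in the octagon
$$O=\{(b+x',b+y'):\ b|x'|+|y'|\le bc,\ |x'|+b|y'|\le bc\}.$$
On $O$ we have $0<\alpha,\beta<1$ and $b\alpha+\beta\le2b$, hence $\alpha\beta<b$. So $O\subset D$, the interior of $O$ lies in $K$, and the four rotated copies of $O$ are disjoint. Interior points of $O$ reflect only in corners. By continuity the same is true on all of $O$.
\end{proof}

A \emph{link} is the part of an orbit in $D_h$ from the image of one hit to the point of the next hit. It is \emph{even} or \emph{odd} according to its number of misses, and \emph{direct} if it has none. Let its two hits have parameters $(\xi,\eta,r)$ and $(\xi',\eta',r')$, and put
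$$q=(\xi(1-r),\eta(1+r)),\qquad p'=(\xi'(1+r'),\eta'(1-r')).$$
We regard these as points of the $(X,Y)$ plane. The $(d,u)$ coordinates of the first miss, if there is one, are denoted by $(\alpha,\beta)$.

\begin{lemma}\label{types}
An odd link is of one of the following types.
\begin{itemize}
\item[I)] A \emph{lens}: one miss, and $q=p'=(\alpha,\beta)$.
\item[II)] A \emph{slide}: one miss, and $q=(\alpha,\beta+2c)$, $p'=(\alpha+2c,\beta)$.
\item[III)] A \emph{triple}: three misses, and $q+p'=2v$, where $v$ is one of the points $(1,b)$, $(b,1)$, $(1,1)$ of $B$.
\end{itemize}
Call slides and triples \emph{long}. A long link has $r,r'>b^3$. A link that starts with $d\le b^3$ is direct or a slide.
\end{lemma}
\begin{proof}
Let the last miss be at $(\alpha^*,\beta^*)$. Then $q=(\alpha,\beta+2cj)$ and $p'=(\alpha^*+2cj',\beta^*)$ with $j,j'\in\{0,1\}$. By the description of $W$, the point $p'$ satisfies $X+bY\ge2b$, and also $bX+Y\le2b$ if $X>1$. The same holds for $q$ with $X$ and $Y$ exchanged.

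With one miss, $(j,j')=(0,1)$ would give $2b\le b\alpha+\beta\le2b-2bc$. The case $(1,0)$ is excluded by time reversal. With three misses, $(\alpha^*,\beta^*)=(2b-\alpha,2b-\beta)$, so $v=(b+cj',b+cj)$. Here $j=j'=0$ would give $\alpha+b\beta\le2b^2\le b^2\alpha+b\beta$, which is impossible.

For a lens we have $b\alpha+\beta\ge2b$. If there is a second miss, then $(\beta,2b-\alpha)\in K$, so
\begin{equation}\label{second}
b\alpha+\beta>2b^2 .
\end{equation}
Since $\beta<\alpha/b$, in both cases the link starts with $d=\alpha>b^3$.

Let the link be long. If $j'=1$, then $r'\ge\alpha^*$ and $1-r'=\beta^*/\eta'<\alpha^*/b^2$, so $r'>b^3$. If $j'=0$, the link is a triple and its last miss lies in $G(\Delta)$. Hence
$$b(1-r'^2)=\alpha^*\beta^*<\alpha^*(2b-b\alpha^*),$$
and $r'>1-\alpha^*\ge\alpha>b^3$. The bound on $r$ follows by time reversal.
\end{proof}

A long link is \emph{falling}, \emph{neutral} or \emph{rising} according as $\sigma'<\sigma$, $\sigma'=\sigma$ or $\sigma'>\sigma$. The function $\ell_\zeta=X/\zeta+\zeta Y/b-2$ vanishes on the tangent with $\xi=\zeta$ and is non-negative on $B$.

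\begin{lemma}\label{mono}
\begin{enumerate}
\item For a long link and $\zeta\in[b,1]$, the number $\ell_\zeta(p')$ has the sign of $\xi'-\zeta$, and $\ell_\zeta(q)$ has the sign of $\zeta-\xi$.
\item Every triple is falling.
\item A slide has $\eta,\xi'>c$, and one of $\sigma>1>\sigma'$, $\sigma=1=\sigma'$, $\sigma<1<\sigma'$ holds.
\item If two consecutive non-neutral slides have hits with slopes $\sigma_-,\sigma,\sigma_+$, then $\sigma_+<\sigma_-$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\zeta\xi'\ell_\zeta(p')=(\xi'-\zeta)\big((1+r')\xi'-(1-r')\zeta\big)$. If the second factor vanished for some $\zeta\le1$, then $p'$ would be the $T$-image of a hit. But the step of $T$ preceding $p'$ is a shift. So that factor is positive. The claim for $q$ follows by time reversal.

(2) We have $\ell_\xi(p')=2\ell_\xi(v)\ge0$. Equality forces $v=(\xi,\eta)$. Then the link repeats forever and reflects only in corners, which is impossible in $D_h$.

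(3) The first claim follows from $\eta(1+r)>2c$ and $\xi'(1+r')>2c$. For the second, apply (1) to $\ell_{\sqrt b}(q)=\ell_{\sqrt b}(p')$.

(4) Let $q_-$ be the start of the first slide and $p_+$ the end of the second. Then $q_-+p_+=2(\xi,\eta)$. So $\ell_{\xi_-}(p_+)=2\ell_{\xi_-}(\xi,\eta)>0$, and (1) applies.
\end{proof}

By (3), the two hits of a rising slide are not extreme, and rising or neutral slides exist only if $c<\sqrt b$. If a hit $(\xi,\eta,r)$ joins two slides with misses $o$ and $o'$, then
\begin{equation}\label{mid}
o+o'=2(\xi-c,\eta-c).
\end{equation}

\begin{lemma}\label{rising}
A link adjacent to a rising slide is direct or is a falling slide.
\end{lemma}
\begin{proof}
By time reversal it is enough to consider the following link. Let the hit between the two be $(\xi,\eta,r)$, so that $\eta>\xi$. Then $\eta(1+r)>\xi(1+r)>1$, so a first miss can only come after a shift. It is at
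$$(\alpha,\beta)=(\xi(1-r),\ \eta(1+r)-2c),$$
and \eqref{mid} holds. Both misses lie in the convex sector containing $K$, so $b(\eta-c)<\xi-c$. This says $\eta^2+c^2\eta/b<1$. As $c^2/b\ge1/2$, we get $\eta<0.79$.

Suppose there is a second miss. Then \eqref{second} and $\alpha>b\beta$ give $\alpha+\beta>2b^2(1+b)/(1+b^2)$. Also $2(\eta-c)=\beta+\eta(1-r)>\alpha+\beta$. Therefore
$$\eta>\frac{1-b+2b^2}{1+b^2}>0.79,$$
where the last step holds because $1.21b^2-b+0.21$ has no real root. This is a contradiction. So the link is a slide, and it is falling since $\sigma>1$.
\end{proof}

A slide is neutral exactly when $\alpha+\beta=2(\sqrt b-c)$. It is then preceded and followed by the neutral slide with miss $(\beta,\alpha)$. Let $\Pi$ be the closure of the set of these periodic points. If it is not empty, it consists of the rotated copies of $I$, $I+(2c,0)$ and $I+(0,2c)$, where
$$I=\{X+Y=2(\sqrt b-c),\ bX\le Y\le X/b\}\subset(0,b)^2 .$$
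These twelve compact segments lie in $D_h$ and in disjoint squares of side $b$. Hence
$$\Omega=D_h\setminus\Pi$$
is open, connected and invariant. From now on all orbits lie in $\Omega$. A \emph{run} is a maximal sequence of consecutive lenses, or of consecutive long links.

\begin{lemma}\label{runs}
Every run is finite. In a long run, the sum of $\eta'-\eta$ over the rising slides is at most $3$.
\end{lemma}
\begin{proof}
In a lens $r'=r$ and $\xi'/\xi=(1-r)/(1+r)$, so runs of lenses are finite.

By Lemmas \ref{mono} and \ref{rising}, a long run consists of some triples, then some alternately rising and falling slides, then some triples. Suppose a rising slide lies between two slides with misses $(\alpha_\pm,\beta_\pm)$. Then \eqref{mid} gives $2(\eta'-\eta)=\beta_+-\beta_-$. These terms telescope and there are at most two others, which proves the bound. By Lemma \ref{mono}(4), $\eta$ decreases from the start of one rising slide to the start of the next. So $\eta'-\eta>\sqrt b-\eta$ stays away from $0$, and the slides cannot continue forever.

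Suppose the triples continue forever, with hit points $p_n$ and points of contact $t_n=(\xi_n,\eta_n)$. Then $p_{n+1}=p_n+2(v_n-t_n)$, and $\xi_n$ increases to a limit $\zeta$. We have $\ell_\zeta(p_n)<0<\ell_\zeta(t_n)$, and both tend to $0$. Since $v_n$ takes three values, eventually $\ell_\zeta(v_n)=0$. Then $\ell_\zeta(p_{n+1})<\ell_\zeta(p_n)<0$, a contradiction. Time reversal deals with the past.
\end{proof}

\section{Cone field}

Inside a link the differential is a rotation, so we describe a vector by its components $(w_1,w_2)$ at the start of the link. Put $s=w_2/w_1$. For a lens and for a long link, respectively, let
$$\psi=\frac\beta\alpha,\qquad \phi=\frac{r'\eta+r\eta'}{r'\xi+r\xi'} .$$
The number $\phi$ lies strictly between $\sigma$ and $\sigma'$.

\begin{definition}
The cone of a link is $\{Q\ge0\}$, where
$$
\begin{array}{lll}
\text{even link:}& Q=w_1w_2,& 0\le s\le\infty;\\
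\text{lens:}& Q=w_2(w_1-w_2/\psi),& 0\le s\le\psi;\\
\text{long link:}& Q=w_1(w_2-\phi w_1),& \phi\le s\le\infty .
\end{array}
$$
\end{definition}

In each case $Q$ is the product of the coordinates in a unimodular basis, and $Q(w)\le C|w|^2$. Time reversal gives a second cone in each link, namely $s\le0$, $\ \psi\le s\le\infty$ and $0\le s\le\phi$ in the three cases. It is disjoint from the interior of the first.

By \eqref{matrix}, a hit $(\xi,\eta,r)$ that ends an odd link acts by
\begin{equation}\label{mobius}
s\mapsto h(s)=\sigma\,\frac{(1+r)s-\sigma}{s-(1-r)\sigma},\qquad
|w_1|\mapsto\frac{|s/\sigma-1+r|}{r}\,|w_1| .
\end{equation}

\begin{lemma}\label{ineq}
\begin{enumerate}
\item Every slide satisfies $\phi<\sigma(1+r)$ and
$$(1+r')\phi-\sigma'\ge\kappa(\beta+2c-1)>0.$$
\item If a hit joins two slides with constants $\phi_-$ and $\phi_+$, then $h(\phi_-)>\phi_+$.
\end{enumerate}
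\end{lemma}
\begin{proof}
The hits of a slide are related by
\begin{equation}\label{slide}
\xi'(1+r')=\xi(1-r)+2c,\qquad \eta(1+r)=\eta'(1-r')+2c .
\end{equation}
The first equation gives
$$(1+r')\phi-\sigma'=\frac{r'(b+2c\eta-\eta'\xi)}{\xi'(r'\xi+r\xi')} .$$
Here $r'>b^3$ and $b+2c\eta-\eta'\xi\ge c(2\eta-1)>c(\beta+2c-1)$. This proves the second inequality in (1). The first follows by time reversal.

For (2), put $\omega(s)=(s+\sigma)/(s-\sigma)$, so that $\omega(h(s))=\omega(s)+2/r$. Put $\theta=(\sigma-1)/(\sigma+1)$, and define $\theta_\pm$ likewise for the neighbouring hits. Multiplying the equations \eqref{slide} for the second slide by $\eta_+$ and $\xi_+$ and combining them, we get
$$2br_++r(\xi\eta_++\eta\xi_+)=\xi\eta_+-\eta\xi_++2c(\xi_++\eta_+).$$
Division by $\xi\eta_+-\eta\xi_+$ gives the upper sign, and time reversal the lower sign, in
$$r\,\omega(\phi_\pm)=\pm1+\frac{4c}{(\xi+\eta)(\theta_\pm-\theta)} .$$
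By Lemma \ref{mono}, $\theta_+<\theta_-$ and both lie on the same side of $\theta$. Hence $\omega(\phi_+)>\omega(h(\phi_-))$. By (1), $\phi_->\sigma/(1+r)$, so $h(\phi_-)$ lies on the same side of $\sigma$ as $\phi_-$ and $\phi_+$. On that side $\omega$ is decreasing.
\end{proof}

\section{Hyperbolicity}

\begin{theorem}\label{hyp}
For $0<a\le1/8$ the Lyapunov exponents of $T$ are non-zero almost everywhere in $D_h$.
\end{theorem}

Call a hit \emph{strict} if it maps the non-zero vectors of the incoming cone into the interior of the outgoing cone.

\begin{lemma}\label{inv}
Every hit in $\Omega$ maps the incoming cone into the outgoing cone. It is strict unless both links are lenses.
\end{lemma}
\begin{proof}
By \eqref{matrix} and \eqref{mobius}, the image of the incoming cone has slopes
\begin{equation}\label{images}
\begin{array}{ll}
[\sigma(1+r),\ \sigma/(1-r)]&\text{after an even link},\\
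{[}\sigma/(1-r),\ \sigma(1+r)/(1-r)]&\text{after a lens},\\
{[}h(\phi_-),\ \sigma(1+r)]&\text{after a long link}.
\end{array}
\end{equation}
In the last line $h(\phi_-)>\sigma$ if the link is falling. If it is rising, then $h(\phi_-)>0$ by Lemma \ref{ineq}(1).

The outgoing cone is $[0,\infty]$ for an even link and $[0,\sigma(1+r)/(1-r)]$ for a lens. For a long link it is $[\phi_+,\infty]$, with $\phi_+<\sigma$ if the link is falling and $\phi_+<\sigma(1+r)$ if it is rising. This settles every case except that of two long links, one of them rising. These are both slides by Lemma \ref{rising}, and Lemma \ref{ineq}(2) applies.
\end{proof}

A unimodular matrix with non-negative entries $m_{ij}$ multiplies $w_1w_2$, on the positive quadrant, by at least $1+2m_{12}m_{21}$. So $Q$ never decreases on the cones, and at a strict hit it is multiplied by a factor greater than $1$. This factor is bounded away from $1$ when the cross ratio of the image in the outgoing cone, which equals $1+1/(m_{12}m_{21})$, is bounded.

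\begin{proof}[Proof of Theorem \ref{hyp}]
At a hit $\|dT^{\pm1}\|\le C/r$, and the area element is $2br\,dr\,d\xi/\xi$. So the exponents exist almost everywhere. Let $\lambda(p)\ge1$ be the factor just described, with $\lambda=1$ at shifts. By Lemmas \ref{runs} and \ref{inv}, every orbit in $\Omega$ meets $\{\lambda>1\}$. Hence the Birkhoff average of $\min(1,\log\lambda)$ is positive almost everywhere. Since $|w|^2\ge Q(w)/C$, the upper exponent is positive. The two exponents have sum zero.
\end{proof}

\section{Ergodicity}

\begin{theorem}\label{erg}
For $0<a\le1/8$ the restriction of $T$ to $D_h$ is ergodic with respect to area, and is isomorphic to a Bernoulli shift.
\end{theorem}

The proof is a series of lemmas. Number the links of an orbit. Write $w^{(i)}$ for the image of a vector in link $i$, put $Q_i=Q(w^{(i)})$, and let $d_i$ be the value of $d$ at the start of link $i$. A vector is \emph{unstable} if it lies in the cone of every link of its orbit. \emph{Stable} vectors are defined by time reversal, and the statements below have stable counterparts.

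\begin{lemma}\label{exit}
Let a long run end with link $i$. For $l=i+1$ or $l=i+2$, the links $i+1,\dots,l$ are not long, and $Q_l\ge\Lambda Q_i$ and $Q_l\ge\kappa|w^{(l)}|^2$ on the cone of link $i$.
\end{lemma}
\begin{proof}
The image in link $i+1$ has slopes in $[h(\phi_-),\sigma(1+r)]$. If link $i+1$ is a lens, then $s/\psi\le1-b^3$. If link $i$ is falling, then $h(\phi_-)\ge b$. If it is rising, then $h(\phi_-)\ge\kappa(\beta+2c-1)$ by Lemma \ref{ineq}(1). So $l=i+1$ works, except when $c=1/2$ and link $i$ is a slide with small $\beta$.

In that case the hit ending link $i$ is near $(d,u)=(0,1)$. Its image is near $(0,2)$, and a shift brings it to a point of $W$ near $(0,1)$. The same then happens again, so links $i+1$ and $i+2$ are direct. The slopes lie in $[0,4]$ in link $i+1$, hence in $[1/2,20]$ in link $i+2$ by \eqref{matrix}.
\end{proof}

\begin{lemma}\label{noncontr}
Let $w$ be unstable and $m\ge i$.
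\begin{enumerate}
\item $|w_1^{(i)}|\le C|w^{(m)}|$.
\item $\sqrt{d_i}\,|w^{(i)}|\le C|w^{(m)}|$. If link $i$ is not direct, then $|w^{(i)}|\le C|w^{(m)}|$.
\item For every $d_*>0$ there are $C$ and $\nu\in(0,1/2]$ such that, if link $i$ is direct and $d_m\ge d_*$, then $|w_1^{(i)}|\le Cd_i^{\,\nu}|w^{(m)}|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{matrix}, \eqref{mobius} and Lemma \ref{ineq}(1), the hit ending a link multiplies $|w_1|$ by at least
\begin{itemize}
\item $1/\sigma'\ge b$ for an even link,
\item $\xi'/\xi$ for a lens,
\item $1$ for a falling link,
\item $\max\big(b^3/2,\ 1-C(\eta'-\eta)\big)$ for a rising slide.
\end{itemize}
By Lemma \ref{runs}, $|w_1|$ therefore drops by at most a bounded factor over any part of a run.

Follow the orbit from link $i$. Stop at the first later even link that is not preceded by a long one, or at the link supplied by Lemma \ref{exit}, whichever comes first. Call this link $l$. In the first case $s\ge b$ by \eqref{images}, so in both cases $Q_l\ge\kappa|w^{(l)}_1|^2$. On the way we cross at most two even links, one run of lenses and one long run. This proves (1) for $m\le l$. For $m>l$ use $Q_l\le Q_m\le C|w^{(m)}|^2$.

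(2) In a lens $s\le1/b$. In a long link either $s\le1/b$, or $s\ge\sigma'$ and $|w_1^{(i+1)}|\ge b|w_2^{(i)}|$ by \eqref{mobius}. In these cases (2) follows from (1). In an even link \eqref{images} gives $s\le2/(bd_i)$, so $d_i|w_2^{(i)}|^2\le CQ_i\le C|w^{(m)}|^2$. If an even link is not direct, then $d_i>b^3$.

(3) Consecutive slides exist only if $c<\sqrt b$, and then the right side of \eqref{mid} is bounded away from $0$. So we may decrease $d_*$ until $d_*\le b^3$ and no two consecutive slides both start with $d<d_*$. Let $l\ge i$ be the first index with $d_l\ge d_*$. By Lemma \ref{types}, the links $i,\dots,l-1$ are direct links and isolated slides. Let $n$ be the number of slides.

The ratio $|w_1|/d$ does not decrease after a direct link, and it drops by at most a bounded factor after a slide. With (1) this gives
$$|w_1^{(i)}|\le C^{n+1}d_i\,|w^{(m)}| .$$
On the other hand, (1) and Lemma \ref{exit}, applied to all these slides but the last, give
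$$|w_1^{(i)}|\le C\Lambda^{-n/2}|w^{(m)}| .$$
A weighted geometric mean of the two bounds eliminates $n$.
\end{proof}

\begin{lemma}\label{unb}
Along every orbit in $\Omega$, and for every non-zero vector of the cone, $Q_m\to\infty$ as $m\to\infty$.
\end{lemma}
\begin{proof}
After a strict hit $Q>0$. It gains a uniform factor at the end of each long run. By \eqref{images} it also does so at each hit from a lens to an even link, and at each hit from an even link to a link with two misses, where $1-r>b^3$. There remains the case in which all links are eventually direct. Take $w_1,w_2>0$. At a hit, \eqref{matrix} and $d'=d/\sigma$ give
$$w_2'd'\ge w_2d,\qquad w_1'/d'\ge w_1/d+w_2 .$$
So $w_2\ge w_2d$ is bounded below, and $Q=(w_1/d)(w_2d)\to\infty$.
\end{proof}

Let $S\subset\Omega$ be the set of images of extreme hits. It is a finite union of segments with slopes $\pm b^{\pm1}$.

\begin{lemma}\label{sing}
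The curves $T^jS$, $j\ge0$, are tangent to the cones. Only countably many points of $\Omega$ have more than one extreme hit on their orbit.
\end{lemma}
\begin{proof}
A link adjacent to an extreme hit is not rising. So the direction $s=\sigma$ of $S$ lies in the outgoing cone, and its images stay in the cones.

Suppose the semialgebraic set $S\cap T^{-n}S$ is infinite for some $n\ge1$. Then it contains a segment with constant itinerary, whose image arrives at a second extreme hit along the tangent line of that hit. This direction has $s=-1/\sigma'$ if the incoming link is even, and $s=\sigma'$ if it is odd. It is not in the incoming cone, since $\psi<\sigma'$ for a lens and $\phi>\sigma'$ for a falling link.
\end{proof}

\subsection*{Invariant curves}
The maps $T^{\pm1}$ are analytic off finitely many segments. Their first two derivatives are bounded by a negative power of the distance to $B$. So, by Theorem \ref{hyp}, the theory of Katok and Strelcyn \cite{KS} applies. We use the following parts of it.
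\begin{enumerate}
\item[(P1)] Almost every $x$ lies on a $C^1$ curve $V^u(x)$, tangent at $x$ to the unstable Oseledets line. The curves $T^{-n}V^u(x)\subset V^u(T^{-n}x)$ avoid the singularities, and their lengths tend to $0$. There are curves $V^s(x)$ with the time reversed properties.
\item[(P2)] Up to a null set, $\Omega$ is a countable union of sets on each of which these curves vary continuously in $C^1$ and have absolutely continuous holonomies.
\item[(P3)] The ergodic components of each power of $T$ have positive area. If all powers are ergodic, then $T$ is a K-automorphism \cite[Part II, Theorem 13.1]{KS}, and is Bernoulli \cite{CH,OW}.
\end{enumerate}

Fix a power of $T$ and call its ergodic components simply \emph{components}. A \emph{u-arc} of $x$ is an arc of some $T^nV^u(T^{-n}x)$ that contains $x$ and whose interior points have no extreme hit in their past. An \emph{s-arc} is defined by time reversal. Hopf's argument gives a set $\Omega_0$ of full measure with the following property.
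\begin{enumerate}
\item[(H)] If $x,y\in\Omega_0$, and a u-arc of $x$ crosses an s-arc of $y$ transversally, then $x$ and $y$ lie in the same component.
\end{enumerate}
Indeed, by (P2), for almost every $y$ the forward and backward Birkhoff averages of continuous functions agree at almost every point of its s-arcs. For almost every $x$ and all $n$, each neighbourhood of $T^{-n}x$ contains a positive area of points in the same component and in the same set of (P2). The $T^n$-images of their unstable curves cut the s-arc in a set of positive length. So some intersection point has the backward averages of $x$ and the forward averages of $y$, and these agree.

\subsection*{A neighbourhood}
Let $p_0\in\Omega$ have at most one extreme hit on its orbit. Replace $p_0$ by a forward iterate, so that a strict hit and its two links come after any extreme hit and before $p_0$. The cone preceding that strict hit is mapped to a closed cone $\mathcal C^+$ interior to the cone at $p_0$.

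Let $e_n,e_n'$ be the preimages at $p_0$ of a unimodular basis along the edges of the cone at $T^np_0$. Then $Q(dT^nw)=\pm[w,e_n][w,e_n']$, where $[\cdot,\cdot]$ is the cross product. By Lemma \ref{unb}, $|e_n||e_n'|\to\infty$. So the preimages of the complementary cones shrink to a line, which is not in $\mathcal C^+$.

Choose linear coordinates in which this line is vertical and $\mathcal C^+$ is nearly horizontal. By continuity there are an integer $N$ and concentric squares $U\Subset U'\Subset\Omega$ about $p_0$ with the following properties, together with their time reversed counterparts.
\begin{enumerate}
\item[(U1)] In $U'$, unstable vectors and the curves $T^jS$ have slope at most $1/100$ in absolute value. (For the counterpart, slopes are measured from the vertical.)
\item[(U2)] Unstable vectors in $U'$ satisfy $Q(w)\ge\kappa|w|^2$ and $Q(w)\ge\Lambda Q(dT^{-N}w)$.
\end{enumerate}
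Constants may now depend on $U$ and $U'$.

The unstable Oseledets line is a limit of forward images of cone vectors. So it lies in the cone, and by strictness in its interior. Hence for almost every $x\in U$ the curve $V^u(x)$ is tangent to the cones, inside $U'$, for a positive length on both sides of $x$. By Poincar\'e recurrence, this length at $T^{-n}x\in U$ is bounded below for infinitely many $n$. With (P1) it follows that u-arcs of $x$ are tangent to unstable vectors.

Let $\gamma$ be a u-arc of $x\in U$ with horizontal extent at most $3\delta$, where $\delta$ is small. The quantity $\int\sqrt Q$ along $T^{-j}\gamma$ does not increase with $j$. So by (U2), $T^{-j}\gamma\subset U'$ whenever $T^{-j}x\in U$. At the $k$-th such time we have
\begin{equation}\label{shrink}
\operatorname{length}(T^{-j}\gamma)\le C\Lambda^{-k/2N}\delta .
\end{equation}
Comparing this with the recurrent lower bound above, we see that on each side of almost every $x\in U$ a u-arc either reaches horizontal distance $3\delta$ or first ends on some $T^nS$.

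Let $Y(M,\delta)$ be the set of $x\in U$ for which it ends in this way with $n>M$. We write $|\cdot|$ for area.

\begin{lemma}\label{tail}
$\displaystyle\lim_{M\to\infty}\ \limsup_{\delta\to0}\ |Y(M,\delta)|/\delta=0$.
\end{lemma}
\begin{proof}
For $x\in Y(M,\delta)$ let $\gamma$ be such an arc, running from $x$ to $T^nS$. Put $\tilde x=T^{-n}x$ and $\tilde\gamma=T^{-n}\gamma$. Let $Y_k$ be the set of $x$ for which exactly $k$ of the points $x,T^{-1}x,\dots,\tilde x$ lie in $U$. The map $x\mapsto\tilde x$ is injective on $Y_k$. So $|Y_k|$ is the area of the set of corresponding points $\tilde x$.

Regard $d$ as a function on $D$ by means of the fundamental domain $W\cup\Delta$. Put $t=C\Lambda^{-k/2N}\delta$. By \eqref{shrink} and Lemma \ref{noncontr}, either $\tilde\gamma$ has length at most $t$, or it lies in direct links and its tangent vector $w$ satisfies
$$\int_{\tilde\gamma}\sqrt d\,|w|\le t,\qquad \int_{\tilde\gamma}d^{-\nu}|w_1|\le t .$$
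In the second case $d^{1-\nu}$ varies by at most $t$ along $\tilde\gamma$. If $d(\tilde x)^{1-\nu}\ge4t$, it follows that $d\ge d(\tilde x)/2$ on $\tilde\gamma$. So in all cases
$$d(\tilde x)\le(4t)^{1/(1-\nu)}\qquad\text{or}\qquad \operatorname{length}(\tilde\gamma)\le 2t/\sqrt{d(\tilde x)} .$$
The curve $\tilde\gamma$ ends on $S$, whose segments are transversal to the level lines of $d$. Hence, for $0<\tau\le1$, the points $\tilde x$ with $d(\tilde x)\le\tau$ fill an area of at most
\begin{equation}\label{strip}
C\big(t\sqrt\tau+t^{1/(1-\nu)}\big).
\end{equation}
Taking $\tau=1$ gives $|Y_k|\le C\Lambda^{-k/2N}\delta$. This is summable in $k$, so it suffices to prove the lemma for each $Y_k$. By \eqref{strip} we may also fix $\tau$ and consider only points with $d(\tilde x)>\tau$. For these, $\tilde\gamma$ has length at most $C_\tau\delta$.

Fix $\varepsilon>0$. Let $O_M$ be the interior of the set of points at which $|w|^2\le\varepsilon^2Q(dT^Mw)$ for all unstable $w$. These sets increase with $M$. Suppose $y\in S$ has no further extreme hit. Then nearby points follow the itinerary of $y$ for any given finite time. From the next hit on, their cones depend continuously on the point. Lemma \ref{unb} and Dini's theorem show that $y\in O_M$ for large $M$.

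So by Lemma \ref{sing}, for large $M$ the set $O_M$ contains a finite union $A$ of closed segments of $S$ such that $S\setminus A$ has length less than $\varepsilon$. If $\tilde\gamma$ ends on $A$, then for small $\delta$ it lies in $O_M$, and so has length at most $C\varepsilon\delta$. Otherwise $\tilde x$ is within $C_\tau\delta$ of $S\setminus A$. Together these points fill an area of at most $C_\tau'\varepsilon\delta+O(\delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{erg}]
Divide $U$ into squares of side $\delta$. Call a square \emph{good} if it contains a point of $\Omega_0$ with a u-arc reaching horizontal distance $3\delta$ on both sides, and also a point of $\Omega_0$ with an s-arc reaching vertical distance $3\delta$ on both sides.

We claim that only $o(1/\delta)$ squares are not good. By symmetry it is enough to consider u-arcs. Fix $M$. The semialgebraic set $U'\cap\bigcup_{j\le M}T^jS$ is a finite disjoint union of points and arcs. Only $o(1/\delta)$ squares come within $5\delta$ of one of the points or of two of the arcs. In any other square, (U1) shows that the points whose u-arc can meet this set within horizontal distance $3\delta$ fill at most $12/100$ of the area. If such a square has no u-arc of the required size, then at least half of it lies in $Y(M,\delta)$. There are at most $2|Y(M,\delta)|/\delta^2$ squares of this kind, and Lemma \ref{tail} proves the claim.

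Let $x,y\in U\cap\Omega_0$. A fixed u-arc of $x$ crosses at least $\kappa(x)/\delta$ columns of squares, and a fixed s-arc of $y$ crosses at least $\kappa(y)/\delta$ rows. For small $\delta$, we can find such a column and such a row that consist of good squares and lie more than $5\delta$ from the ends of the two arcs. By (U1), the u-arc of a good square crosses the s-arc of the same square and that of each adjacent good square. Likewise the arcs of $x$ and $y$ cross arcs belonging to the column and the row. The column meets the row, so (H) shows that $x$ and $y$ lie in the same component.

Thus $U$ lies in one component, up to a null set. Since $T$ is a homeomorphism that permutes the components, the original point $p_0$ also has such a neighbourhood. By Lemma \ref{sing} this applies to all but countably many points of $\Omega$. The complement of a countable set in a connected open plane set is connected, so there is only one component. Every power of $T$ is therefore ergodic, and (P3) completes the proof.
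\end{proof}

\section{Elliptic islands}\label{islands}

\begin{theorem}\label{ell}
There are $a_1>1/8$ and $a_2<1/4$ such that, for every $a\in(1/8,a_1)\cup(a_2,1/4)$, the set $D_h$ contains an elliptic periodic orbit surrounded by invariant curves. For these $a$ the Lyapunov exponents vanish on a subset of $D_h$ of positive area, and $T$ is not ergodic on $D_h$.
\end{theorem}

We use the KAM theorem in the following form \cite{SM}. Let an analytic area preserving map have a fixed point whose eigenvalues lie on the unit circle and are not roots of unity of order at most $4$. Suppose its first Birkhoff coefficient, the \emph{twist}, is not zero. Then every neighbourhood of the point contains a positive area of invariant circles surrounding it, on which the map is smoothly conjugate to a rotation.

The exponents vanish on such circles, and the circles bound small invariant discs. So it is enough to find a periodic orbit of $G$ that has hits, none of them extreme, and satisfies these hypotheses.

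\subsection*{I) Parameters just above $1/8$}
Put $\delta=8a-1=1-2c$ and $\rho=1-r$. Let $\delta$, $u$ and $d>0$ be small. The point $(d,u+2c)$ of the lane makes
\begin{itemize}
\item a hit and a shift if $u<bd$,
\item a shift, a miss and a shift if $bd<u<d/b$,
\item a shift and a hit if $u>d/b$.
\end{itemize}
It arrives at $(d',u'+2c)$, where $(d,u)\mapsto(d',u')$ is, respectively,
\begin{align*}
\mathsf L&:(\eta\rho,\ 2-2c-\xi(2-\rho))\mapsto(\xi\rho,\ \eta(2-\rho)-4c),&&\eta\text{ near }1,\\
\mathsf M&:(d,u)\mapsto(u,\ 2\delta-d),\\
\mathsf U&:(\eta\rho,\ 2-\xi(2-\rho))\mapsto(\xi\rho,\ \eta(2-\rho)-2c),&&\xi\text{ near }1 .
\end{align*}
These formulas define area preserving maps that are analytic in $(\delta,d,u)$ in a full neighbourhood of the origin. Up to second order terms,
$$\mathsf L(d,u)=(d/2,\ 2\delta-2d+2u),\qquad \mathsf U(d,u)=(2d,\ 2\delta-2d+u/2).$$

Put $\Phi=\mathsf{UMLM}$ and $f=\mathsf{MUMLMUMLM}$, composed from right to left. The involution $\jmath(d,u)=(d,2\delta-u)$ conjugates $\mathsf M$ to $\mathsf M^{-1}$ and $\mathsf U$ to $\mathsf L^{-1}$. Hence
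\begin{equation}\label{rev}
f=\jmath\,\Phi^{-1}\varsigma\,\Phi,\qquad \varsigma(d,u)=(u,d).
\end{equation}
At the origin with $\delta=0$ we find
$$d\Phi=\begin{pmatrix}-4&-4\\4&15/4\end{pmatrix},\qquad df=\begin{pmatrix}-1&-31/16\\0&-1\end{pmatrix}.$$
So $f$ has a unique fixed point $z_\delta$ near the origin. Up to $O(\delta^2)$, its nine successive positions are $\delta$ times
\begin{gather*}
(\tfrac{53}{32},1),\quad(1,\tfrac{11}{32}),\quad(\tfrac12,\tfrac{11}{16}),\quad(\tfrac{11}{16},\tfrac32),\quad(\tfrac{11}8,\tfrac{11}8),\\
(\tfrac{11}8,\tfrac58),\quad(\tfrac{11}{16},\tfrac12),\quad(\tfrac12,\tfrac{21}{16}),\quad(1,\tfrac{53}{32}).
\end{gather*}
Each of them strictly satisfies the inequality required for the map applied to it. So for small $\delta>0$ this is a true periodic orbit of $G$, with four hits, none extreme.

\smallskip
\emph{The eigenvalues.} The map $\Phi$ sends the line $u=\delta$ to a graph $\{(x,g(x))\}$. By \eqref{rev}, fixed points and $2$-cycles of $g$ give fixed points and $2$-cycles of $f$ on that line. Let $\eta$ be the parameter of $\mathsf L$ and $\xi$ that of $\mathsf U$. The four steps of $\Phi$ give
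\begin{gather*}
d_2=\frac{b\delta}{\eta^2},\qquad d_3=\frac{bx}{\xi^2},\qquad \eta=1+\frac{d_3-\delta}2,\qquad \xi=1-\delta+\frac{x+d_2}2,\\
g(x)=\frac{b(2-2\delta+d_2)}{\xi^2}-2c ,
\end{gather*}
where $b=(1+\delta)/2$. Hence $d_2=\delta/2-\delta x/4+O(\delta^2+|\delta|x^2)$, and
$$g(x)=-x+\tfrac34x^2-\tfrac12x^3+\delta\left(\tfrac{11}4-\tfrac{19}8x\right)+O(\delta^2+|\delta|x^2+x^4).$$
The fixed point of $g$ is $x_\delta=\frac{11}8\delta+O(\delta^2)$, and $g'(x_\delta)=-1-\frac5{16}\delta+O(\delta^2)$.

Let $d\Phi(z_\delta)=(m_{ij})$ and $L=df(z_\delta)$. Then $g'(x_\delta)=m_{21}/m_{11}$, and \eqref{rev} gives
\begin{equation}\label{trace}
\operatorname{tr}L+2=2(m_{11}+m_{21})(m_{22}-m_{12})=\tfrac{155}8\,\delta+O(\delta^2).
\end{equation}
So for small $\delta>0$ the eigenvalues lie on the unit circle, close to $-1$ but different from it.

\smallskip
\emph{The twist.} We show that $\delta=0$ is a non-degenerate period doubling in the sense of Meyer \cite{Me}. That the twist does not vanish near such a bifurcation is known \cite{DI}; we include the short argument that we need. With $y=x-x_\delta$,
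$$g(g(x))-x=y\left(\tfrac58\delta-\tfrac18y^2+O(\delta^2+|\delta y|+|y|^3)\right).$$
So the analytic map $f$ has a branch of $2$-cycles with $\delta\sim y^2/5$, at distance comparable to $|y|$ from $z_\delta$. They need not be orbits of the billiard.

Move $z_\delta$ to the origin. The operator $F\mapsto F-F\circ L$ on cubic forms has all its eigenvalues near $2$. So a canonical change of variables, continuous in $\delta$ and tangent to the identity, brings $f$ to the form
$$f(z)=L(z+Z(z))+O(|z|^4),$$
where $Z$ is the Hamiltonian field of a quartic form $H_\delta$. For $\delta>0$ the twist is a non-zero multiple of the mean of $H_\delta$ over an invariant ellipse of $L$. These ellipses are level curves of $[z,Lz]$. As $\delta\to0$, the one with major semi-axis $1$ collapses to $[-e,e]$, where $e$ is a unit eigenvector of $L_0=L|_{\delta=0}$. So the mean tends to $\frac38H_0(e)$, and it remains to show that $H_0(e)\ne0$.

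Let $z,z'$ be a $2$-cycle on the branch. Then
$$(I-L)(z+z')=L(Z(z)+Z(z'))+O(|z|^4).$$
Since $Z$ is odd, $z'=-z+O(|z|^4)$. Hence $(I+L^{-1})z=-Z(z)+O(|z|^4)$, and the direction of $z$ tends to $\pm e$. Multiplying by $I+L$, we get
$$(\operatorname{tr}L+2)\,z=-(I+L)Z(z)+O(|z|^4).$$
By \eqref{trace} the left side is comparable to $|z|^3$. So at $\delta=0$ the vector $Z(e)$ is not parallel to $e$, and $4H_0(e)=\pm[e,Z(e)]\ne0$.

\subsection*{II) Parameters close to $1/4$}
Now $c$ is small. Consider links made of $m\ge1$ shifts, a miss, and $m$ more shifts. Their hits satisfy \eqref{slide} with $2cm$ in place of $2c$. Conversely, a solution with $\xi,\xi'\in(b,1)$ and $r,r'\in(0,1)$ is such a link provided that $(\xi(1-r),\eta'(1-r'))\in K$.

Put $\varepsilon=c/\sqrt b$, $\eta=\sqrt b\,e^{\varepsilon\theta/2}$ and $r=\varepsilon R/2$. Divide the sum of the two equations by $\varepsilon$ and their difference by $\varepsilon^2$. The result is analytic in $\varepsilon$, and at $\varepsilon=0$ it reads
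\begin{equation}\label{limit}
R+R'=4m+\theta'-\theta,\qquad 2(R\theta+R'\theta')=\theta'^2-\theta^2 .
\end{equation}
For $R'>0$ these equations locally define an analytic map $(\theta,R)\mapsto(\theta',R')$, which preserves $R\,dR\,d\theta$. The conditions for a true link hold for small $\varepsilon>0$ as soon as the limiting solution satisfies
\begin{equation}\label{adm}
R,R'>0,\qquad|\theta|,|\theta'|<1,\qquad|\mu|<1,
\end{equation}
where $\mu=R+\theta-2m=2m-R'+\theta'$. The hypotheses of the KAM theorem are open conditions. So it is enough to find one cycle of \eqref{limit} that satisfies them and \eqref{adm}.

Let $k$ be large. Let link $n$, for $n=0,\dots,5$, join hits $n$ and $n+1$ and have $m=k+\varrho_n$, where $(\varrho_n)=(1,1,1,0,0,0)$. At hit $n$ write
$$R=2k(1\pm x),\qquad \theta=\pm\frac y{1\pm x},\qquad \pm=(-1)^n .$$
The invariant area becomes $4k^2\,dx\,dy$. Up to analytic terms of order $k^{-2}$, \eqref{limit} gives
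$$x'-x=\frac1k\left(\frac y{1-x^2}-2(-1)^n\varrho_n\right),\qquad y'-y=-\frac1k\,\frac{xy^2}{(1-x^2)^2}.$$
So, up to $O(k^{-2})$, the six links compose to the time $1/k$ map of the Hamiltonian
$$E=\frac{3y^2}{1-x^2}-2y .$$
It has a non-degenerate minimum at $(0,1/3)$. On the level $E=-(1-x_0^2)/3$ we have $\dot x^2=4(x_0^2-x^2)/(1-x^2)$. The period is therefore
$$\frac12\int_0^{2\pi}\sqrt{1-x_0^2\sin^2\varphi}\;d\varphi=\pi\left(1-\frac{x_0^2}4+\cdots\right),$$
and the twist of the flow is not zero.

For large $k$ the composed map has a unique fixed point near $(0,1/3)$. Its $3$-jet there is close to the identity. Taking the logarithm, we see that this jet is the time $1/k$ map of a Hamiltonian whose $4$-jet differs from that of $E$ by $O(1/k)$. So the eigenvalues lie on the unit circle, close to $1$ but different from it, and the twist is not zero.

Finally we check \eqref{adm}. As $k\to\infty$, $\theta_n\to(-1)^n/3$. The sequence of values of $m$ is symmetric about links $1$ and $4$, so by uniqueness the cycle is invariant under the corresponding time reversal. Reversal changes the sign of $\mu$, hence $\mu_1=\mu_4=0$. If the links before and after hit $n$ have the same $m$, then $\mu_{n-1}+\mu_n=2\theta_n$. So the other four values of $\mu$ tend to $\pm2/3$. Thus \eqref{adm} holds for large $k$, and Theorem \ref{ell} is proved. \qed

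\section{Conclusion}

For $a\le1/8$ the dynamics in the invariant square consists of four periodic octagons and a single Bernoulli component. Immediately beyond $1/8$ this description fails, and it also fails near the other end of the family. Our numbers $a_1$ and $a_2$ are not explicit, and we have not decided what happens for parameters between them. In particular we do not know whether the map is hyperbolic almost everywhere in $D_h$ for any $a>1/8$.

\end{document}
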